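\documentclass[10pt,journal,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,cite,algpseudocode}

\newcommand{\fs}{{}_s f}
\newcommand{\fslm}{{}_s f_{\ell m}}
\newcommand{\e}[1]{{\rm e}^{#1}}
\newcommand{\img}{{\rm i}}
\newcommand{\dx}{\mathrm{\,d}}
\newcommand{\order}{\mathcal{O}}
\newcommand{\Nmw}{N_{\rm MW}}
\newcommand{\Ngl}{N_{\rm GL}}
\newcommand{\Ndh}{N_{\rm DH}}

\begin{document}

\title{The McEwen--Wiaux sampling theorem on the sphere by polynomial division}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the sampling theorem of McEwen \& Wiaux: a signal on the sphere of any spin, band-limited at $L$, is represented exactly by $(L-1)(2L-1)+1$ equiangular samples, with forward and inverse harmonic transforms that cost $\order(L^3)$ operations and need no precomputation. The proof rests on the remainder theorem for polynomials, which is read in one direction on the samples and in the other on the harmonic coefficients. It uses no periodic extension, no Fourier series in colatitude and no quadrature rule, and it evaluates no integral. The same argument gives an exact $\order(L^3)$ transform from the optimal $L^2-s^2$ samples for every spin $s$. Separately, we show that on the full equiangular grid a variant of the transform has a sensitivity to noise that is bounded independently of band-limit and spin.
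\end{abstract}

%==============================================================================
\section{Introduction}
%==============================================================================

\IEEEPARstart{S}{ignals} with a spherical domain are routine in geophysics, computer graphics, medical imaging and cosmology. Some, such as the temperature of the cosmic microwave background, are scalar, while others, such as its polarisation, carry spin. They are usually studied through their spherical harmonic coefficients, although only finitely many of their values can be recorded. A sampling theorem guarantees that for a band-limited signal nothing is lost in passing between the two descriptions.

The sampling theorem of McEwen \& Wiaux \cite{mw} makes three mathematical assertions: (i) a signal band-limited at $L$ is determined by $\Nmw=(L-1)(2L-1)+1$ samples on a specific equiangular grid; (ii) the forward and inverse transforms can be computed exactly in $\order(L^3)$ operations, without precomputation; and (iii) both statements hold for every spin, at no extra asymptotic cost. Their derivation transfers the signal to the torus, where the integrals that define the harmonic coefficients can be evaluated exactly.

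In this article we prove all three assertions without evaluating these integrals. At each azimuthal order the signal is a fixed function multiplied by a polynomial in $\cos\theta$. Dividing by $\cos\theta-\cos\theta_j$ is easy on the samples, and multiplying by the same factor is easy on the harmonic coefficients. We therefore take the signal apart by division, one ring at a time, and put it back together by multiplication in harmonic space.

Earlier proofs, and the sources of the ideas that we use, are discussed in Sec.~\ref{sec:review}. The two classical formulae on which we rely are stated in Sec.~\ref{sec:background}. The proof occupies Secs.~\ref{sec:formulation}--\ref{sec:inverse}. In Sec.~\ref{sec:evaluation} we compare it with the alternatives and give further results on sampling and conditioning, before closing in Sec.~\ref{sec:conclusions}.

%==============================================================================
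\section{Review}
\label{sec:review}
%==============================================================================

The classical sampling theorems on the sphere come from quadrature rules that are exact for products of two band-limited signals. Gauss-Legendre quadrature needs $\Ngl=L(2L-1)$ samples, on rings located by the zeros of a Legendre polynomial. The equiangular rule of Driscoll \& Healy \cite{dh} needs $\Ndh=2L(2L-1)$ samples.

McEwen \cite{mcewen} reached $\Nmw$ equiangular samples by extending the signal to the torus, but recovered the harmonic coefficients from a poorly conditioned linear system. Huffenberger \& Wandelt \cite{hw} replaced this system by a quadrature, at the price of $\sim4L^2$ samples. McEwen \& Wiaux \cite{mw} then obtained an implicit quadrature on $\Nmw$ samples, and demonstrated its speed and accuracy by experiment. Later algorithms for their grid (e.g.\ \cite{price}) compute the Wigner functions differently but still proceed through quadrature.

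A second line of work treats sampling as interpolation. It is well known that suitable points on parallel circles determine a scalar band-limited signal, and that this can be proved by factoring out latitudes; see von Golitschek \& Light \cite{gl}, Xu \cite{xu} and zu Castell {\it et al.}\ \cite{clx}. Khalid {\it et al.}\ \cite{kkm} constructed a transform on $L^2$ such points, which Elahi {\it et al.}\ \cite{elahi} extended to $L^2-s^2$ points for spin $s$. These transforms solve a dense linear system at each order, for a total cost of $\order(L^4)$.

The closest work to ours, and the simplest previous route to an exact $\order(L^3)$ transform on these rings of which we are aware, is that of Khalid \cite{khalid}. It is formulated for scalar signals. Each azimuthal component is written as $\sin^{|m|}\theta$ times a polynomial and is interpolated by a weighted Lagrange formula, attributed there to Giacaglia \& Lundquist \cite{giacaglia}. The harmonic coefficients are then obtained in a further stage, either by Gauss-Legendre quadrature or by the algorithm of \cite{mw} itself.

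We use the same factorisation, in its spin form, and dispense with the further stage. The numerical device that permits this is also not ours. The two passes of Sec.~\ref{sec:forward} are Newton's divided differences and Horner's rule, combined as in the Vandermonde solver of Bj\"orck \& Pereyra \cite{bp} and its extension to orthogonal polynomials by Higham \cite{higham}. Our contribution is the observation that this device proves the whole sampling theorem of \cite{mw}, for every spin. We derive it in full, so that none of the results reviewed in this section is assumed.

%==============================================================================
\section{Harmonic Analysis on the Sphere}
\label{sec:background}
%==============================================================================

We fix notation, following the conventions of \cite{mw}, and state the two properties of the harmonics that we need.

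\subsection{Spin spherical harmonics}

Let $\theta\in[0,\pi]$ denote colatitude and $\varphi\in[0,2\pi)$ longitude. For an integer spin $s$, the spin spherical harmonics
\begin{equation*}
{}_sY_{\ell m}(\theta,\varphi)=y_{\ell m}(\theta)\,\e{\img m\varphi},
\qquad \ell\geq k\equiv\max(|m|,|s|),
\end{equation*}
are orthonormal with respect to $\sin\theta\dx\theta\dx\varphi$. The scalar harmonics are the case $s=0$. Throughout, $k$ denotes this lowest degree for the order $m$ under discussion.

A spin $s$ signal is band-limited at $L$ if it has the form
\begin{equation}
\label{eqn:expansion}
\fs(\theta,\varphi)=\sum_{|m|<L}\;\sum_{\ell=k}^{L-1}\fslm\;{}_sY_{\ell m}(\theta,\varphi).
\end{equation}
The numbers $\fslm$ are its harmonic coefficients. We assume $|s|<L$, since otherwise the only such signal is zero.

\subsection{Wigner functions}

In terms of the Wigner $d$-functions,
\begin{equation*}
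y_{\ell m}(\theta)=(-1)^s\sqrt{\frac{2\ell+1}{4\pi}}\;d^{\ell}_{m,-s}(\theta).
\end{equation*}
The function of lowest degree, $w_m\equiv y_{km}$, is elementary \cite[Sec.~4.3.4]{varshalovich}:
\begin{equation}
\label{eqn:seed}
w_m(\theta)=C_m\Bigl(\sin\frac{\theta}{2}\Bigr)^{|m+s|}\Bigl(\cos\frac{\theta}{2}\Bigr)^{|m-s|},
\end{equation}
where
\begin{equation*}
C_m=(-1)^{\max(m,-s)}\sqrt{\frac{2k+1}{4\pi}\binom{2k}{|m+s|}}\,.
\end{equation*}
The others follow from the three-term recursion of the Jacobi polynomials (see \cite{kostelec} or \cite[eq.~(11)]{libsharp}), which in this normalisation reads
\begin{equation}
\label{eqn:recursion}
\cos\theta\;y_{\ell m}=A_{\ell+1}\,y_{\ell+1,m}+B_\ell\,y_{\ell m}+A_\ell\,y_{\ell-1,m}
\end{equation}
for $\ell\geq k$. Here $y_{k-1,m}=0$, $A_0=B_0=0$ and, for $\ell\geq1$,
\begin{equation*}
A_\ell=\sqrt{\frac{(\ell^2-m^2)(\ell^2-s^2)}{\ell^2(4\ell^2-1)}},
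\qquad
B_\ell=-\frac{ms}{\ell(\ell+1)}.
\end{equation*}
Formulae (\ref{eqn:seed}) and (\ref{eqn:recursion}) determine the harmonics and could serve as their definition. The proof uses nothing else about them.

%==============================================================================
\section{Fast Spherical Harmonic Transform}
\label{sec:fsht}
%==============================================================================

We reduce the transform to a problem about polynomials in one variable, derive exact forward and inverse algorithms, and so obtain the sampling theorem. The accompanying quadrature rule and the case of real signals are treated afterwards. An arithmetic operation, a square root or an evaluation of a trigonometric function counts as one operation.

\subsection{Harmonic formulation}
\label{sec:formulation}

Collecting the terms of (\ref{eqn:expansion}) by order gives
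\begin{equation}
\label{eqn:orders}
\fs(\theta,\varphi)=\sum_{|m|<L}F_m(\theta)\,\e{\img m\varphi},
\quad
F_m=\sum_{\ell=k}^{L-1}\fslm\,y_{\ell m}.
\end{equation}
Let $V_m^n$ be the space of functions $w_m(\theta)P(\cos\theta)$, with $P$ a complex polynomial of degree less than $n$; in particular $V_m^0=\{0\}$. Since $A_{\ell+1}\neq0$ for $\ell\geq k$, induction on (\ref{eqn:recursion}) shows that $y_{\ell m}$ is $w_m$ times a polynomial in $\cos\theta$ of degree exactly $\ell-k$. Hence the $y_{\ell m}$ with $k\leq\ell<k+n$ form a basis of $V_m^n$, and $F_m\in V_m^{L-k}$.

\subsection{Polynomial division}

Let $F=w_mP(\cos\theta)\in V_m^n$, with $n\geq1$, and suppose that $w_m(\theta^\star)\neq0$. By the remainder theorem,
$P(x)=P(\cos\theta^\star)+(x-\cos\theta^\star)\,Q(x)$,
where $Q$ has degree less than $n-1$. Multiplying by $w_m$, we find
\begin{equation}
\label{eqn:division}
F=\frac{F(\theta^\star)}{w_m(\theta^\star)}\,w_m+(\cos\theta-\cos\theta^\star)\,G,
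\quad G\in V_m^{n-1}.
\end{equation}

\subsection{Discretisation}

Write $M=2L-1$. The grid of \cite{mw} is
\begin{equation*}
\theta_t=\frac{\pi(2t+1)}{M},\quad 0\leq t<L;
\qquad
\varphi_p=\frac{2\pi p}{M},\quad 0\leq p<M.
\end{equation*}
The numbers $x_t=\cos\theta_t$ are distinct. Each of the $L-1$ rings with $t\leq L-2$ has $0<\theta_t<\pi$ and carries $M$ samples. The $M$ orders in (\ref{eqn:orders}) are distinct modulo $M$, so on these rings
\begin{equation}
\label{eqn:dft}
F_m(\theta_t)=\frac1M\sum_{p=0}^{M-1}\fs(\theta_t,\varphi_p)\,\e{-\img m\varphi_p}.
\end{equation}
At the South pole $\theta_{L-1}=\pi$ one sample is enough, because (\ref{eqn:seed}) gives $w_m(\pi)=0$ for $m\neq s$ and hence
\begin{equation}
\label{eqn:pole}
F_m(\pi)=\delta_{ms}\;\fs(\pi,0).
\end{equation}
Thus $\Nmw$ samples supply every $F_m(\theta_t)$. The cost is $\order(L^3)$ by direct summation, or $\order(L^2\log L)$ with fast Fourier transforms.

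\subsection{Forward transform}
\label{sec:forward}

Fix $m$ and put $n=L-k$. For every $j<n$ we have $w_m(\theta_j)\neq0$. Indeed, $w_m$ has no zero in $(0,\pi)$, and the pole $j=L-1$ occurs only if $k=0$, when $w_m$ is a non-zero constant. Starting from $F^{(0)}=F_m$, we may therefore apply (\ref{eqn:division}) at $\theta_0,\dotsc,\theta_{n-1}$ in turn, to obtain
\begin{equation}
\label{eqn:key}
F^{(j)}=c_j\,w_m+(\cos\theta-x_j)\,F^{(j+1)},\qquad 0\leq j<n,
\end{equation}
with constants $c_j$ and $F^{(j)}\in V_m^{n-j}$. In particular, $F^{(n)}=0$.

We first read (\ref{eqn:key}) on the samples, with $j$ increasing. Evaluating it at $\theta_j$, and at $\theta_t$ for $j<t<n$, gives
\begin{equation}
\label{eqn:down}
\begin{aligned}
c_j&=F^{(j)}(\theta_j)/w_m(\theta_j),\\
F^{(j+1)}(\theta_t)&=\frac{F^{(j)}(\theta_t)-c_j\,w_m(\theta_t)}{x_t-x_j}.
\end{aligned}
\end{equation}
This yields $c_0,\dotsc,c_{n-1}$ from the known values $F_m(\theta_t)$.

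We then read (\ref{eqn:key}) on the coefficients, with $j$ decreasing. Write $F^{(j)}=\sum_\ell h^{(j)}_\ell y_{\ell m}$, where $h^{(j)}_\ell=0$ unless $k\leq\ell<L-j$. By (\ref{eqn:recursion}), for $k\leq\ell<L$,
\begin{equation}
\label{eqn:up}
\begin{aligned}
h^{(j)}_\ell={}&c_j\,\delta_{\ell k}+(B_\ell-x_j)\,h^{(j+1)}_\ell\\
&+A_\ell\,h^{(j+1)}_{\ell-1}+A_{\ell+1}\,h^{(j+1)}_{\ell+1}.
\end{aligned}
\end{equation}
Starting from $h^{(n)}=0$, we arrive at $h^{(0)}_\ell=\fslm$.

Each pass makes at most $L^2$ updates of bounded cost and stores $\order(L)$ numbers. Each of the values $w_m(\theta_t)$ is found from (\ref{eqn:seed}) in $\order(L)$ operations. One order thus costs $\order(L^2)$ and all orders cost $\order(L^3)$, whatever the spin. In outline:
\begin{algorithmic}[1]
\Procedure{Forward Transform}{$\fs$}
\State find all $F_m(\theta_t)$ by (\ref{eqn:dft}) and (\ref{eqn:pole})
\For{$|m|<L$}
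\State apply (\ref{eqn:down}) for $j=0,\dotsc,n-1$
\State apply (\ref{eqn:up}) for $j=n-1,\dotsc,0$
\State output $\fslm=h^{(0)}_\ell$ for $k\leq\ell<L$
\EndFor
\EndProcedure
\end{algorithmic}

\subsection{Inverse transform}
\label{sec:inverse}

The inverse transform is the usual separation of variables. For each of the $\order(L^2)$ pairs $(m,t)$, formulae (\ref{eqn:seed}) and (\ref{eqn:recursion}) generate all the $y_{\ell m}(\theta_t)$, and hence $F_m(\theta_t)$, in $\order(L)$ operations. Each of the $\order(L^2)$ samples is then a sum of $M$ terms, by (\ref{eqn:orders}). In outline:
\begin{algorithmic}[1]
\Procedure{Inverse Transform}{$\fslm$}
\State sum over $\ell$ in (\ref{eqn:orders}) to find all $F_m(\theta_t)$
\State sum over $m$ in (\ref{eqn:orders}) and output the samples
\EndProcedure
\end{algorithmic}
This completes the proof of the following result.

\medskip
\noindent\textbf{Sampling theorem} (McEwen \& Wiaux \cite{mw})\textbf{.}
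{\it Let $L\geq1$ and $s$ be integers. A spin $s$ signal band-limited at $L$ is determined by its $(L-1)(2L-1)+1$ values at the points $(\theta_t,\varphi_p)$, with $0\leq t\leq L-2$ and $0\leq p\leq 2L-2$, and at the pole $(\pi,0)$. The harmonic coefficients can be computed exactly from these values, and the values from the coefficients, in $\order(L^3)$ operations and $\order(L^2)$ storage, with no precomputation. The implied constants do not depend on $s$.}

\subsection{Quadrature}

McEwen \& Wiaux also integrate a band-limited signal exactly from $L(L-1)+1$ samples, and their rule follows from the same factorisation. The integral depends only on $F_0$. No non-zero order in (\ref{eqn:orders}) is divisible by $L$, so $F_0(\theta_t)$ is the mean of $\fs(\theta_t,\cdot)$ over the $L$ longitudes $\varphi'_p=2\pi p/L$.

Let $\varepsilon\in\{0,1\}$ be the parity of $s$. Since $w_0$ is proportional to $\sin^{|s|}\theta$, we have $F_0=\sin^\varepsilon\theta\;Q(\cos\theta)$, with $Q$ a polynomial of degree less than $L-\varepsilon$. Expanding $Q$ in the Lagrange polynomials $\lambda_t$ of the nodes $x_0,\dotsc,x_{L-1-\varepsilon}$ gives
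\begin{equation*}
\int_0^{2\pi}\!\!\int_0^\pi\fs\,\sin\theta\dx\theta\dx\varphi
=\sum_{t=0}^{L-1-\varepsilon}\;\sum_{p=0}^{L-1}q_t\;\fs(\theta_t,\varphi'_p),
\end{equation*}
where, with $\sin^0\theta\equiv1$,
\begin{equation*}
q_t=\frac{2\pi}{L\sin^\varepsilon\theta_t}\int_0^\pi\lambda_t(\cos\theta)\,\sin^{1+\varepsilon}\theta\dx\theta.
\end{equation*}
By (\ref{eqn:pole}) the pole needs one sample, so at most $L(L-1)+1$ samples are used. These weights agree with those of \cite{mw}, which also depend on $s$ only through $\varepsilon$, since exactness for the spin $\varepsilon$ signal $\sin^\varepsilon\theta\,\lambda_t(\cos\theta)$ forces the value of $q_t$.

\subsection{Real signals}

A real scalar signal satisfies $f_{\ell,-m}=(-1)^mf_{\ell m}^*$. As the orders are processed independently, only those with $m\geq0$ need be computed, which saves about half of the work.

%==============================================================================
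\section{Evaluation}
\label{sec:evaluation}
%==============================================================================

We now compare the proof with its predecessors and consider the number of samples and the effect of noise. Nothing in this section is needed for the sampling theorem.

\subsection{Ingredients of the proof}

All of the approaches compared here begin with a Fourier transform in longitude, and all need a recursion for the Wigner or Legendre functions to reach $\order(L^3)$. They differ in what else they require.

The derivation in \cite{mw} expands the $d$-functions in Fourier series, by a factoring of rotations, and uses their symmetries to construct a periodic extension in colatitude. It then takes a second Fourier transform, evaluates the integrals of $\e{\img m'\theta}\sin\theta$, and convolves with the resulting weights. The Gauss-Legendre route of \cite{khalid} requires the polynomial factorisation, Lagrange interpolation onto a second grid, the integral formula for the coefficients, a degree count for its integrand, and Gauss's quadrature theorem together with its nodes and weights. The present proof requires the polynomial factorisation and the remainder theorem. It stays on the given grid, and all of its constants are in closed form.

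\subsection{Sampling}

We have $\Ngl-\Nmw=2(L-1)$ and $\Ndh=2\Ngl$.\footnote{The difference is printed as $3(L-1)$ in \cite{mw}, but the sample counts given there yield $2(L-1)$.} For $L\geq2$ the theorem therefore uses fewer samples than Gauss-Legendre quadrature, and fewer than half as many as the Driscoll \& Healy theorem.

The proof did not use the equal spacing of the rings, so it holds for any $L-1$ distinct colatitudes in $(0,\pi)$ together with the pole. Moreover, order $m$ used only the first $L-k$ rings. The grid may therefore be thinned by the elimination of \cite{kkm,elahi}. Keep the rings $0\leq t<L-|s|$ and place $2(L-t)-1$ equally spaced samples on ring $t$. This makes $L^2-s^2$ samples in total, which is the number of harmonic coefficients.

Suppose that every $F_m$ is known on the rings before ring $t$. The orders $|m|\geq L-t$ have $L-k\leq t$, so Sec.~\ref{sec:forward} already determines them completely and they can be subtracted from ring $t$. The $2(L-t)-1$ remaining orders are then found on that ring by a discrete Fourier transform. By induction all coefficients are recovered. Each order is solved once and evaluated at all colatitudes in $\order(L^2)$ operations, and the subtraction and Fourier transform cost $\order(L^2)$ per ring. We obtain an exact $\order(L^3)$ transform on $L^2-s^2$ samples for every spin. For $s=0$ this result is due to Khalid \cite{khalid}.

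\subsection{Numerical conditioning}

The theorem concerns exact arithmetic, and (\ref{eqn:down}) should not be used as it stands in floating point, since the divisors $w_m(\theta_j)$ can be extremely small. We show that a change of basis, at the same asymptotic cost, gives a transform that is insensitive to noise. The equal spacing of the rings enters only here.

For functions given at the $L$ colatitudes $\theta_t$, define
\begin{equation*}
(F,G)=2\pi\sum_{t=0}^{L-1}\mu_t\,F(\theta_t)\,G^*(\theta_t),
\end{equation*}
where $\mu_t=2\pi/M$ for $t\leq L-2$ and $\mu_{L-1}=\pi/M$. The weights sum to $\pi$. For $0<j<M$ and $\alpha=j\pi/M$,
\begin{equation*}
2\sum_{t=0}^{L-2}\cos j\theta_t=\frac{\sin((M-1)\alpha)}{\sin\alpha}=-\cos j\pi,
\end{equation*}
so $\sum_t\mu_t\cos j\theta_t=0$. The weights thus integrate every polynomial in $\cos\theta$ of degree less than $M$ exactly against $\mathrm{d}\theta$ (this is the classical Chebyshev--Radau rule). For $F\in V_m^{L-k}$, the function $|F|^2$ is such a polynomial, because $w_m^2$ is a polynomial in $\cos\theta$ of degree $2k$. Hence $(F,F)=2\pi\int_0^\pi|F|^2\dx\theta$.

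By orthonormality, the squared moduli of the harmonic coefficients of $F$ sum to $\|F\|^2=2\pi\int_0^\pi|F|^2\sin\theta\dx\theta$. We claim that
\begin{equation}
\label{eqn:frame}
\|F\|^2\leq(F,F)\leq16L\,\|F\|^2.
\end{equation}
The first inequality holds because $\sin\theta\leq1$. For the second, scale $F\neq0$ so that $\int_0^\pi|F|^2\dx\theta=1$. The cosine series of $|F|^2$ has constant term $1/\pi$ and at most $2L-2$ further coefficients, each of modulus at most $2/\pi$, so $|F|^2\leq4L/\pi$. The colatitudes within $\pi/(16L)$ of either pole thus carry at most half of the integral. Elsewhere $\sin\theta\geq1/(8L)$, and (\ref{eqn:frame}) follows.

We now orthonormalise $V_m^{L-k}$ for $(\cdot,\cdot)$ by the Stieltjes--Forsythe procedure \cite{forsythe,bnt}. Let $U_{-1}=0$ and let $U_0$ be the normalisation of $w_m$. For $0\leq j<L-k-1$, let $U_{j+1}$ be the normalisation of
\begin{equation}
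\label{eqn:forsythe}
xU_j-(xU_j,U_j)\,U_j-(xU_j,U_{j-1})\,U_{j-1},
\end{equation}
where $x=\cos\theta$. By induction, (\ref{eqn:forsythe}) is $w_m$ times a polynomial of degree exactly $j+1$, so its norm is positive by (\ref{eqn:frame}). It is orthogonal to $U_j$ and $U_{j-1}$ by construction. It is orthogonal to $U_i$ for $i<j-1$ because $(xU_j,U_i)=(U_j,xU_i)$ and $xU_i$ lies in the span of $U_0,\dotsc,U_{i+1}$. The $U_j$ are therefore an orthonormal basis, and
\begin{equation}
\label{eqn:projection}
F_m=\sum_{j=0}^{L-k-1}(F_m,U_j)\,U_j.
\end{equation}

As before, we read these identities in both domains. Each $U_j$ is held both as its $L$ values, which give the inner products, and as its harmonic coefficients, on which $x$ acts by (\ref{eqn:recursion}). One step of (\ref{eqn:forsythe}) and one term of (\ref{eqn:projection}) then cost $\order(L)$. This is a second exact forward transform, again with $\order(L^3)$ operations, $\order(L^2)$ storage and no precomputation.

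Suppose that the samples carry arbitrary errors, $e_{tp}$ on the rings and $e_\pi$ at the pole. These produce errors $E_m(\theta_t)$ in (\ref{eqn:dft}) and (\ref{eqn:pole}). The right-hand side of (\ref{eqn:projection}) is an orthogonal projection of the data, so by Bessel's inequality and (\ref{eqn:frame}) the coefficient errors $\eta_{\ell m}$ satisfy $\sum_\ell|\eta_{\ell m}|^2\leq(E_m,E_m)$. Summing over $m$ and applying Parseval's identity on each ring gives
\begin{equation}
\label{eqn:noise}
\sum_{\ell,m}|\eta_{\ell m}|^2\leq
\frac{4\pi^2}{M^2}\sum_{t=0}^{L-2}\sum_{p=0}^{M-1}|e_{tp}|^2+\frac{2\pi^2}{M}\,|e_\pi|^2.
\end{equation}
The weights on the right sum to $2\pi^2$. If no sample is in error by more than $\delta$, the coefficient vector is thus in error by at most $\sqrt2\,\pi\delta$ in Euclidean norm, for every $L$ and $s$. If samples are measured in the weighted norm of (\ref{eqn:noise}), then (\ref{eqn:frame}) shows that relative errors grow by a factor of at most $4\sqrt L$.

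These bounds concern errors in the data. The timings and rounding errors reported in \cite{mw} are experimental findings about a particular implementation. We have run no such experiments and make no claim to match them.

%==============================================================================
\section{Conclusions}
\label{sec:conclusions}
%==============================================================================

We have proved the sampling theorem of McEwen \& Wiaux on its original grid, for every band-limit and spin, with exact $\order(L^3)$ transforms and no precomputation. The forward transform is the single identity (\ref{eqn:key}), applied first to the samples and then to the harmonic coefficients. The proof also accounts for the number of samples: every order needs at most $L-1$ colatitudes, except the order $m=0$ of a scalar signal, whose one missing value is supplied by the pole. Exactness does not depend on the spacing of the rings. Equal spacing serves instead to make the problem well conditioned, as quantified by (\ref{eqn:frame}) and (\ref{eqn:noise}).

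\end{document}
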